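\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{geometrictheorem}{Geometric theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
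\setlist{topsep=4pt,itemsep=3pt}

\title{Action stability for perturbed KdV near finite-gap tori\\
by periodic averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's stability theorem for analytic Hamiltonian
perturbations of the periodic Korteweg--de Vries equation. The perturbation has
size $\varepsilon$ and may lose one derivative. If a solution starts at distance
$r_0$ from a compact family of finite-gap tori and obeys a higher Sobolev bound,
then its weighted actions vary by $O(r_0^2+\varepsilon^{2\delta})$ and its
spectral gaps by $O(r_0+\varepsilon^\delta)$ up to time $T_0/\varepsilon$, for
every $0<\delta<1/4$. One integration by parts and a choice of auxiliary angles
reduce the equation to a convex mechanical system with a slowly varying
potential. This system is confined by Lochak's periodic averaging, so no analysis
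of resonances is needed. Convexity comes from a residue computation and a
diagonally dominant matrix. That argument shows that the negative Hessian of the
nonlinear KdV Hamiltonian is coercive at every point of the positive cone of
$\ell^2$, as conjectured by Korotyaev and Kuksin.
\end{abstract}

\section{Introduction}\label{sec:intro}

Under a Hamiltonian perturbation of size $\eps$, the actions of an integrable
system move with speed $O(\eps)$. The first time scale on which they could change
appreciably is therefore $\eps^{-1}$. In finite dimensions, convexity of the
integrable Hamiltonian rules out such a change, whatever the arithmetic of the
frequencies.

Huang \cite{Huang2026} recently proved a result of this kind for the periodic
Korteweg--de Vries (KdV) equation, near finite-gap tori of any amplitude. Here
there are infinitely many frequencies, the angles of closed gaps are undefined,
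and the perturbation is unbounded. Moreover, the necessary convexity was not
previously known. The purpose of this paper is to prove the same theorem, in full,
by a much shorter argument. No result of \cite{Huang2026} is used.

\subsection{KdV actions, spectral gaps, and initial data}

Let $H^q_0$ be the Sobolev space of real functions of mean zero on $\R/\Z$. The
KdV equation $w_t=-w_{xxx}+6ww_x$ has Hamiltonian
$\int_0^1(\frac12w_x^2+w^3)\,dx$. Its Birkhoff map $\mathcal B$ sends
$w\in H^q_0$ to a sequence of canonical pairs $z_j=(u_j,v_j)$, $j\ge1$, belonging
to $h^{q+1/2}$. Here $h^q$ has the norm $\|z\|_q^2=\sum_jj^{2q}|z_j|^2$. The
Hamiltonian is a function of the actions $I_j=|z_j|^2/2$, which we write as
\begin{equation}\label{eq:h}
 h(I)=\sum_{j\ge1}(2\pi j)^3I_j-V(I).
\end{equation}
Let $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\cdots$ be the eigenvalues of
$-\partial_x^2+w$ on $\R/2\Z$. The $j$-th gap is
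$G_j=[\lambda_{2j-1},\lambda_{2j}]$, and $\gamma_j(w)$ is its length. We write
$|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$ for unweighted sequence norms, and
$\ell^2_+$ for the nonnegative sequences in $\ell^2$.

Throughout, $N\ge3$ is an integer, $\sigma=N+1/2$, the set $A\subset\N$ is finite
and possibly empty, and $\mathcal K\subset(0,\infty)^A$ is compact. Vectors
indexed by a finite set are extended by zero. We consider solutions whose initial
action $I^0=I(0)$ has $A$-component $\xi\in\mathcal K$, and put
\[
 p=(I_j-\xi_j)_{j\in A},\qquad z=(z_j)_{j\notin A},\qquad
 W=|p|_1+\|z\|_\sigma^2,\qquad r_0=\|z(0)\|_\sigma .
\]
Thus $W(0)=r_0^2$. Infinitely many gaps may be open initially.

\subsection{The stability result}

\paragraph{Hypotheses.}
The perturbed Hamiltonian is $h+\eps f$, where $f$ is analytic near the reference
tori and $\nabla_zf$ maps $h^\sigma$ to $h^{\sigma-1}$. As in \cite{Huang2026},
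the solution is assumed to exist on $[0,T_0/\eps]$ with $\|z(t)\|_{\sigma+1}$
bounded. Assumption~\ref{ass:main} gives the details.

\paragraph{Main result (Theorem~\ref{thm:main}).}
Let $0<\delta<1/4$, and let $r_0$ and $\eps$ be small, with no relation between
them. Then, for $0\le t\le T_0/\eps$,
\[
 W(t)+\sum_{j\ge1}j^{2N+1}|I_j(t)-I_j^0|+|\gamma(w(t))-\gamma(w(0))|_2^2
 \le C_\delta(r_0^2+\eps^{2\delta}).
\]
These are the three estimates of \cite[Theorem~2.2]{Huang2026}. That theorem also
assumes that $\nabla_zf$ is analytic from $h^{\sigma+1}$ to $h^\sigma$, which we
do not need.

\subsection{Relation to earlier work}

The theorem is due to Huang, and his is the only earlier proof we know of. He
attributes the case of small, exactly finite-gap data to an unpublished manuscript
of Kappeler and Kuksin. Several ideas below are taken from \cite{Huang2026}. We
expand $f$ to second order in $z$, use cubic dispersion outside a window of
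logarithmic size, expand $h$ at $I^0$ rather than at $\xi$, and recover the top
weight from the higher norm by Gronwall's inequality.

The difference lies in what is done with this splitting. Sections~3--5 of
\cite{Huang2026} construct an operator-valued primitive for the high modes and
treat the terms $a_j(\varphi)I_j$ separately. They then prove a conditioning bound
for resonance lattices, select a resonance space from a hierarchy of scales, and
average in a quotient of an auxiliary Poisson algebra, estimating each error both
as a vector and against the frequency. None of these steps occurs here. We do not
discuss the longer-time variants and the examples in \cite{Huang2026}.

Our confinement argument is Lochak's \cite{Lochak1992}: approximate the frequency
by a periodic one, average along the periodic flow, and use convexity. The
iteration in Lemma~\ref{lem:averaging} is the standard one
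\cite{Neishtadt1984,LochakNeishtadt1992,Poschel1999}. Bambusi \cite{Bambusi1999}
applied the method to small solutions of nonlinear Schr\"odinger equations.
Bambusi and G\'erard \cite{BambusiGerard2024} applied it near finite-gap tori of
the Benjamin--Ono equation, for bounded perturbations. There the explicit
Hamiltonian allows all frequencies to be made commensurable at once. For slowly
time-dependent perturbations in finite dimensions, see \cite{Bounemoura2013}.

Korotyaev and Kuksin \cite{KK2016} deduced convexity of $V$ on $\ell^2_+$ from the
nondegeneracy theorem of Krichever and Bikbaev--Kuksin \cite{BikbaevKuksin1993},
and conjectured strict convexity everywhere. Coercivity of $D^2V$ was obtained near
zero in \cite{KMMT2016}, on an open dense set in \cite{KM2018}, and at finite-gap
actions in \cite[Appendix~A]{Huang2026}. The last proof writes the Hessian as a sum
over critical points of the quasimomentum, analyses the collapsed gaps, and takes
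the signs from \cite{BikbaevKuksin1993,KK2016}. We also sum over critical points,
and, like \cite{BikbaevKuksin1993}, we use the quasimomentum together with the
quasienergy. However, we determine the signs directly and never differentiate at a
collapsed gap. The first variation \eqref{eq:loewner} is a Loewner-type formula for
the comb maps of Marchenko and Ostrovskii \cite{MO1975}.

\subsection{Proof strategy and organization}

\paragraph{Curvature.}
The geometric input is the following statement, of which only the finite-gap case
is needed for stability.

\begin{geometrictheorem}[Theorem~\ref{thm:coercive}]
For each $I\in\ell^2_+$ there is $\mu_I>0$ such that
$D^2V(I)[u,u]\ge\mu_I|u|_2^2$ for all real $u\in\ell^2$.
\end{geometrictheorem}

When exactly $m$ gaps are open, the Hessian in those $m$ actions is a weighted sum
of squares. The weights solve a linear system with positive right-hand side, whose
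matrix is diagonally dominant and negative off the diagonal. This gives lower
bounds independent of $m$.

\paragraph{Auxiliary angles.}
Along the solution, each Taylor monomial of $f$ rotates with a combination of the
KdV frequencies, up to an error $O(\eps)$. We define $M$ angles $\theta$ by
integrating the first $M$ frequencies in time. They are not coordinates on the
phase space, so closed gaps cause no singularity. Each low monomial is then
$e^{iq\cdot\theta}$ times a slowly varying amplitude, and their sum is a potential
$g_t(\theta)$ with $\dot g_t=O(\eps)$. After this step the coordinates $z$ and the
loss of a derivative play no part in the averaging.

\paragraph{One long period.}
Let $s=r_0^2+\eps^{2\delta}$ and $M\approx(\log(1/s))^{2/3}$. The window is large
enough that the remaining high terms are $O(s^2)$. It is also small enough that
Dirichlet's theorem in dimension $M$ costs only a factor $s^{-o(1)}$. We can
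therefore find an approximate period slightly longer than $1/s$, and the solution
is confined to a radius just below its reciprocal. Averaging requires $\eps$ to be
much smaller than the square of this radius, which is where $\delta<1/4$ enters.

\paragraph{Organization of the paper.}
The hypotheses and the theorem are in Section~\ref{sec:setup}.
Section~\ref{sec:window} derives the mechanical system, Section~\ref{sec:averaging}
confines its solutions, and Section~\ref{sec:closure} concludes.
Appendix~\ref{sec:hessian} proves the geometric theorem.

\section{Coordinates, hypotheses and the main theorem}\label{sec:setup}

\subsection{Known facts and uniform curvature}

We use the following published results. Two more, which concern only the Hill
operator, are stated in Appendix~\ref{sec:hessian}. Numbers in citations refer to
the arXiv versions.
\begin{enumerate}[label=(F\arabic*)]
\item For $q\ge-1$, the map $\mathcal B:H^q_0\to h^{q+1/2}$ is a real-analytic
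diffeomorphism. Potentials with the same actions have the same eigenvalues
$\lambda_j$, and $I_j=0$ if and only if $\gamma_j=0$ \cite{KP2003,KMT2005}.
\item The function $V$ has a real-analytic extension to a complex $\ell^2$
neighborhood of $\ell^2_+$ \cite[Theorem~1.1]{KMMT2016}.
\item One has $\gamma_j^2\le CjI_j$ for all $j$, where $C$ depends only on an upper
bound for $\sum_nI_n/n$ \cite[Lemma~3.1]{KK2016}.
\end{enumerate}

By (F2), Theorem~\ref{thm:coercive} and compactness of $\mathcal K$, there are
$r_1,\mu>0$ with the following property. On the complex balls $|I-\xi|_2<2r_1$,
$\xi\in\mathcal K$, the derivatives $DV$ and $D^2V$ are uniformly bounded, and
$D^2V\ge2\mu$ at real points. On each such ball the frequencies
$\omega_j=\partial h/\partial I_j$ satisfy
\begin{equation}\label{eq:freq}
 |\omega_j(I)-8\pi^3j^3|\le C,\qquad |\omega(I)-\omega(I')|_2\le C|I-I'|_2 .
\end{equation}
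If $|I^0-\xi|_2\le r_1$, then
\[
 Q(x)=V(I^0+x)-V(I^0)-DV(I^0)x
\]
is holomorphic for $|x|_2<r_1$, and
\begin{equation}\label{eq:Q}
 |Q(x)|\le C|x|_2^2,\qquad Q(x)\ge\mu|x|_2^2\quad\text{for real }x.
\end{equation}

\subsection{The perturbed equation and the stability theorem}

Let $\varphi\in(\R/2\pi\Z)^A$ be the angles conjugate to $p$, so that
$(u_j-iv_j)/\sqrt2=\sqrt{\xi_j+p_j}\,e^{i\varphi_j}$ for $j\in A$. For
$j\in\N\setminus A$ put $\zeta_{\pm j}=(u_j\mp iv_j)/\sqrt2$. Hamilton's equations
for $h+\eps f(\varphi,p,z)$ are
\begin{equation}\label{eq:motion}
 \dot\varphi=\omega_A(I)+\eps f_p,\qquad \dot p=-\eps f_\varphi,\qquad
 \dot\zeta_j=i\sgn(j)\,\omega_{|j|}(I)\,\zeta_j+\eps X_j,
\end{equation}
where $X_j=i\sgn(j)\,\partial f/\partial\zeta_{-j}$.

\begin{assumption}[Analyticity and a bounded strong solution]\label{ass:main}
The following hold with fixed positive constants $a,r_*,C_f,T_0,H_+$, where $r_*$
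is smaller than all $\xi_j$ with $\xi\in\mathcal K$, $j\in A$.
\begin{enumerate}
\item The real function $f=f_\xi$ extends holomorphically to
\[
 \mathcal O=\{|\Im\varphi|_\infty<4a,\ |p|_1<r_*,\ \|z\|_\sigma<r_*\}.
\]
The sequence $\nabla_zf$ of its partial derivatives in $z$ is a holomorphic map
$\mathcal O\to h^{\sigma-1}$, and $|f|+\|\nabla_zf\|_{\sigma-1}\le C_f$ on
$\mathcal O$. The real part of $\mathcal O$ is called the coordinate tube.
\item The path $\mathcal B(w(t))$, $0\le t\le T_0/\eps$, is continuous in
$h^\sigma$ and $C^1$ in $h^{\sigma-3}$. It has $p(0)=0$, solves
\eqref{eq:motion} until it first leaves the tube, and satisfies
$\|z(t)\|_{\sigma+1}\le H_+$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption~2.1]{Huang2026} without its conditions on $f$ at the level
$h^{\sigma+1}$. From now on $c,C$ denote positive constants that depend only on
$N,A,\mathcal K$ and the constants in Assumption~\ref{ass:main}, and in
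Section~\ref{sec:closure} also on $\delta$. For action vectors we put
\[
 |x|_*=\sum_{j\ge1}j^{2\sigma}|x_j|,\qquad\text{so that}\qquad
 W\le r_0^2+2|I-I^0|_* .
\]

\begin{theorem}[Two-parameter stability]\label{thm:main}
For each $0<\delta<1/4$ there are positive constants $r_\delta,\eps_\delta,C_\delta$
with the following property. If Assumption~\ref{ass:main} holds, $r_0\le r_\delta$
and $0<\eps\le\eps_\delta$, then the solution stays in the coordinate tube, and
\begin{equation}\label{eq:main}
 W(t)+|I(t)-I^0|_*+|\gamma(w(t))-\gamma(w(0))|_2^2
 \le C_\delta(r_0^2+\eps^{2\delta})
\end{equation}
for $0\le t\le T_0/\eps$. The three constants depend only on
$\delta,N,A,\mathcal K,a,r_*,C_f,T_0,H_+$.
\end{theorem}

\section{Reduction to finitely many angles}\label{sec:window}

Fix $W_*\in(0,1)$ so small that $W\le W_*$ implies $|p|_1,\|z\|_\sigma\le r_*/2$
and $|I-\xi|_2\le r_1/4$. In this section we work on an interval $[0,t_*]$, with
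$t_*\le T_0/\eps$, on which $W\le W_*$.

\subsection{Taylor monomials and the cubic remainder}

Set $\zeta_0=1$ and $X_0=0$, and let the indices $j,l$ range over the integers whose
absolute value is not in $A$. Write $\jb j=\max(1,|j|)$, and $\jb k=\max(1,|k|_1)$
for $k\in\Z^A$. Expanding $f$ to second order in $z$, and the coefficients in
Fourier series, gives
\[
 f=\sum_\alpha m_\alpha+r,\qquad
 m_\alpha=c_\alpha(p)\,e^{ik\cdot\varphi}\zeta_j\zeta_l,\qquad \alpha=(k,j,l).
\]
Each unordered pair of indices is listed once, with $|j|\ge|l|$. The constant and
linear terms are those with $l=0$. Let $\mathbf e_j$, $j\ge1$, be the basis of
$\ell^2$, and put $\mathbf e_{-j}=-\mathbf e_j$ and $\mathbf e_0=0$. The label and
the frequency of $m_\alpha$ are
\[
 q_\alpha=k+\mathbf e_j+\mathbf e_l,\qquad d_\alpha(t)=q_\alpha\cdot\omega(I(t)).
\]
Note that $|q_\alpha|_1\le|k|_1+2$ and $|q_\alpha|_*\le C\jb k\jb j^{2\sigma}$.

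One majorant will serve for all estimates. Along the solution, define
\[
 Y_j=\jb j^{\sigma-1}(|\zeta_j|+|X_j|),\qquad U_j=\jb j^\sigma|\zeta_j|,\qquad
 B_\alpha=e^{-3a|k|_1}\jb j^{2-2\sigma}(Y_jU_l+U_jY_l).
\]
The bound on $\nabla_zf$ gives $|Y|_2\le C$. The bound $H_+$ and Cauchy--Schwarz
give $|U|_1\le C$. In particular $B_\alpha\le Ce^{-3a|k|_1}\jb j^{2-2\sigma}$.
Since $|l|\le|j|$ and $\sigma>2$, it follows that
\begin{equation}\label{eq:summable}
 \sum_\alpha\jb k\,e^{2a|k|_1}\sup_tB_\alpha(t)\le C.
\end{equation}

\begin{lemma}[Monomials along the solution]\label{lem:monomials}
On $[0,t_*]$,
\begin{equation}\label{eq:monomial}
 |m_\alpha|\le CB_\alpha,\qquad
 |\dot m_\alpha-id_\alpha m_\alpha|\le C\eps B_\alpha .
\end{equation}
The path $I$ is $C^1$ in $\ell^2$, with $|\dot I|_2\le C\eps$, and
\begin{equation}\label{eq:action}
 \dot I=-i\eps\sum_\alpha q_\alpha m_\alpha+\eps\mathbf a_r,\qquad
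 |\mathbf a_r|_2\le CW^{3/2},\qquad |\mathbf a_r|_*\le CW.
\end{equation}
Here $\mathbf a_F=\bigl(-F_\varphi,(u_jF_{v_j}-v_jF_{u_j})_{j\in\N\setminus A}\bigr)$.
\end{lemma}

\begin{proof}
On $\mathcal O$ we have $|f|\le C$ and, for $j\ne0$,
$|\partial f/\partial\zeta_j|\le C|j|^{1-\sigma}$. Apply Cauchy's estimate in $p$
and, if $l\ne0$, in $\zeta_l$ on a disc of radius $c|l|^{-\sigma}$. Together with
analyticity in $\varphi$, this gives
\[
 |c_\alpha|+|\partial_pc_\alpha|\le Ce^{-4a|k|_1}\jb j^{1-\sigma}\jb l^\sigma
 \qquad(|p|_1\le r_*/2).
\]
By \eqref{eq:motion},
\[
 \dot m_\alpha-id_\alpha m_\alpha=\eps e^{ik\cdot\varphi}
 \bigl[(ic_\alpha\,k\cdot f_p-\partial_pc_\alpha\cdot f_\varphi)\zeta_j\zeta_l
       +c_\alpha(X_j\zeta_l+\zeta_jX_l)\bigr].
\]
The derivatives $f_p,f_\varphi$ are bounded. Moreover
$\jb j^{1-\sigma}\jb l^\sigma(|\zeta_j|+|X_j|)|\zeta_l|=\jb j^{2-2\sigma}Y_jU_l$,
and $\jb j^{1-\sigma}\jb l^\sigma|\zeta_jX_l|\le\jb j^{2-2\sigma}U_jY_l$ because
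$|l|\le|j|$. This proves \eqref{eq:monomial}.

Equations \eqref{eq:motion} give $\dot I=\eps\mathbf a_f$ in each component. By
Cauchy--Schwarz, $\mathbf a_f$ is bounded and continuous in $\ell^1$ along the
solution, so $I$ is $C^1$ and $|\dot I|_2\le C\eps$. Direct differentiation gives
$\mathbf a_{m_\alpha}=-iq_\alpha m_\alpha$, and the sum of these vectors converges
absolutely and uniformly by \eqref{eq:summable}. Taylor's formula for $f_\varphi$
and for $\nabla_zf$ yields
\[
 |r_\varphi|_1\le C\|z\|_\sigma^3,\qquad
 \|\nabla_zr\|_{\sigma-1}\le C\|z\|_\sigma^2 .
\]
Hence $|\mathbf a_r|_2\le C\|z\|_\sigma^3$, and
$|\mathbf a_r|_*\le C|r_\varphi|_1+\|z\|_{\sigma+1}\|\nabla_zr\|_{\sigma-1}\le CW$.
\end{proof}

\subsection{High modes}

By \eqref{eq:freq}, there is a fixed $C_1>0$ such that
$|d_\alpha-8\pi^3(j^3+l^3)|\le C_1\jb k$. Let $M\ge1$ be an integer with
$A\subset[1,M]$. We call $\alpha$
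\begin{itemize}
\item \emph{low} if $|j|\le M$ or $j+l=0$;
\item \emph{fast} if it is not low and $C_1\jb k\le j^2$;
\item \emph{remote} otherwise.
\end{itemize}
Low labels are supported in $[1,M]$. Complex conjugation permutes the monomials of
each class and reverses their labels, so each class makes a real contribution to
\eqref{eq:action}.

\begin{lemma}[Fast and remote terms]\label{lem:high}
Uniformly in $M$ and in $t\in[0,t_*]$,
\[
 \sum_{\alpha\ \mathrm{fast}}|q_\alpha|_*\Bigl|\int_0^tm_\alpha\,dt'\Bigr|\le C,
 \qquad
 \sum_{\alpha\ \mathrm{remote}}|q_\alpha|_*|m_\alpha|\le Ce^{-cM^2}.
\]
\end{lemma}

\begin{proof}
We have $|j^3+l^3|=|j+l|(j^2-jl+l^2)\ge\frac34j^2|j+l|$. For fast $\alpha$ this
gives $|d_\alpha|\ge j^2|j+l|\ge1$. Also $|\dot d_\alpha|\le C\eps\jb k$, by
\eqref{eq:freq} and $|\dot I|_2\le C\eps$. Integrate the identity
\[
 m_\alpha=\frac{d}{dt}\frac{m_\alpha}{id_\alpha}
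  -\frac{\dot m_\alpha-id_\alpha m_\alpha}{id_\alpha}
  +\frac{m_\alpha\dot d_\alpha}{id_\alpha^2}
\]
and use \eqref{eq:monomial}. The first sum in the lemma is then at most
$C\bigl(S(0)+S(t)+\eps\int_0^tS\bigr)$, where
\[
 S=\sum_{\alpha\ \mathrm{fast}}\frac{|q_\alpha|_*\jb kB_\alpha}{j^2|j+l|}
 \le C\sum_{j+l\ne0}\frac{Y_jU_l+U_jY_l}{|j+l|}\le C|Y|_2|U|_1\le C .
\]
In the second inequality we applied Cauchy--Schwarz in the index of $Y$. Since
$\eps t\le T_0$, the first bound follows.

For remote $\alpha$ we have $M^2<j^2<C_1\jb k$ and
$|q_\alpha|_*|m_\alpha|\le C\jb kj^2e^{-3a|k|_1}$. Each $k$ occurs with at most
$C\jb k$ pairs $(j,l)$. The second sum is therefore at most
$C\sum_{C_1\jb k>M^2}\jb k^3e^{-3a|k|_1}\le Ce^{-cM^2}$.
\end{proof}

\subsection{Auxiliary angles and the slow potential}

Let $\Pi$ be the projection onto the first $M$ components, and put
$\nu=\Pi\omega(I^0)\in\R^M$. Let $\mathcal G$ be the Banach space of bounded
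holomorphic functions on $\{\vartheta\in\C^M:|\Im\vartheta|_\infty<2a\}$ that are
$2\pi$-periodic in each variable, with the supremum norm.

\begin{proposition}[The reduced system]\label{prop:reduction}
If $\eps$ is small, independently of $M$, then $I(t)=I^0+x(t)+E(t)$ on $[0,t_*]$,
where $x(0)=0$ and $(\theta,x)$ is a real $C^1$ solution in $\R^M\times\ell^2$ of
\begin{equation}\label{eq:reduced}
 \dot\theta=\nu-\Pi\nabla Q(x),\qquad
 \dot x=-\eps\nabla g_t(\theta)+\eps\eta(t).
\end{equation}
Here $t\mapsto g_t$ is a $C^1$ path in $\mathcal G$. With constants independent
of $M$,
\begin{equation}\label{eq:reducedbounds}
 \begin{gathered}
 |E|_*\le C\eps,\qquad \|g_t\|_{\mathcal G}\le C,\qquad
 \|\dot g_t\|_{\mathcal G}\le C\eps,\\
 |\eta|_2\le C(W^{3/2}+e^{-cM^2}),\qquad |\eta|_*\le C(W+e^{-cM^2}).
 \end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
 E(t)=-i\eps\sum_{\alpha\ \mathrm{fast}}q_\alpha\int_0^tm_\alpha\,dt',\qquad
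 \eta=\mathbf a_r-i\sum_{\alpha\ \mathrm{remote}}q_\alpha m_\alpha,\qquad
 x=I-I^0-E.
\]
Lemmas~\ref{lem:monomials} and~\ref{lem:high} give the bounds on $E$ and $\eta$.
In particular $|x|_2\le r_1/2+C\eps<r_1$. Now define
\[
 \theta(t)=\int_0^t\Pi\omega(I^0+x(t'))\,dt',\qquad
 g_t(\vartheta)=\sum_{\alpha\ \mathrm{low}}m_\alpha(t)\,
                e^{iq_\alpha\cdot(\vartheta-\theta(t))}.
\]
The first equation in \eqref{eq:reduced} holds by the definition of $Q$. The second
is \eqref{eq:action}, because
$\nabla g_t(\theta(t))=i\sum_{\mathrm{low}}q_\alpha m_\alpha$. For low $\alpha$,
\eqref{eq:freq} gives
$|d_\alpha-q_\alpha\cdot\dot\theta|\le C\jb k|E|_2\le C\eps\jb k$. Hence, by
\eqref{eq:monomial},
\[
 \Bigl|\frac{d}{dt}\bigl(m_\alpha e^{-iq_\alpha\cdot\theta}\bigr)\Bigr|
 \le C\eps\jb kB_\alpha .
\]
The function $e^{iq_\alpha\cdot\vartheta}$ has norm at most $e^{2a(|k|_1+2)}$ in
$\mathcal G$. By \eqref{eq:summable}, the series for $g_t$ and $\dot g_t$ converge
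in $\mathcal G$, uniformly in $t$, and obey the stated bounds.
\end{proof}

\section{Periodic averaging and confinement}\label{sec:averaging}

This section concerns only the system \eqref{eq:reduced}.

\subsection{An almost conserved function}

Given $\rho>0$, let
\[
 D_r=\{(\theta,x)\in\C^M\times\ell^2_\C:\ |\Im\theta|_\infty<ra,\ |x|_2<r\rho\}.
\]
Functions on $D_r$ are taken to be holomorphic and $2\pi$-periodic in $\theta$.
They may also depend holomorphically on a parameter in a fixed open subset of a
complex Banach space. We write $[F]_r$ for the supremum of $|F|$ over $D_r$ and the
parameter. The Poisson bracket is
\[
 \{F,G\}=\sum_{n\le M}(F_{\theta_n}G_{x_n}-F_{x_n}G_{\theta_n}),
\]
so Hamiltonian flows fix the components $x_n$ with $n>M$. Displacements are
measured in the norm $\max(|\theta|_\infty/a,|x|_2/\rho)$. Cauchy's estimate in
this norm reads $a|F_\theta|_1+\rho|F_x|_2\le[F]_r/\tau$ on $D_{r-\tau}$. Thus the
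Hamiltonian vector field of $F$ has norm at most $[F]_r/(a\rho\tau)$ on
$D_{r-\tau}$, and
\begin{equation}\label{eq:bracket}
 [\{F,G\}]_{r-\tau}\le\frac{[F]_r[G]_r}{a\rho\tau^2}.
\end{equation}
Neither bound depends on $M$.

\begin{lemma}[Averaging along a periodic flow]\label{lem:averaging}
Let $T>0$, $\nu_*\in(2\pi/T)\Z^M$, and $H=\nu_*\cdot x+Z(x)+R(\theta,x)$. Suppose
that
\[
 [Z]_2\le K,\qquad [R]_2\le\beta\le K,\qquad 100L^2TK\le a\rho
\]
for an integer $L\ge1$. Then there is a function $F$ on $D_1$ such that
\[
 [F-Z]_1\le3\beta,\qquad [\{F,H\}]_1\le2^{-L}\beta/T .
\]
\end{lemma}

\begin{proof}
Put $G=\nu_*\cdot x$, $\tau=1/(4L)$, $b_n=2-2n\tau$ and $\beta_n=2^{-n}\beta$. The
smallness hypothesis gives $TK/(a\rho\tau^2)\le1/6$. Starting from $H_0=H$, we
construct for $n\le L$ functions $H_n=G+Z_n+R_n$ on $D_{b_n}$ with
\[
 \{Z_n,G\}=0,\qquad [Z_n-Z]_{b_n}\le2\beta-2\beta_n,\qquad [R_n]_{b_n}\le\beta_n .
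\]
Given $H_n$, set
\[
 \bar R_n=\frac1T\int_0^TR_n(\theta+t\nu_*,x)\,dt,\qquad
 \chi_n=\frac1T\int_0^Tt\,(R_n-\bar R_n)(\theta+t\nu_*,x)\,dt .
\]
Then $\{\bar R_n,G\}=0$ and $[\chi_n]_{b_n}\le T\beta_n$, and integration by parts
gives $\{\chi_n,G\}=R_n-\bar R_n$. The flow $\phi_n^t$ of $\chi_n$ has speed at
most $\tau\beta_n/(6K)$ on $D_{b_n-\tau}$. For $|t|\le1$ it therefore maps
$D_{b_{n+1}}$ into $D_{b_n-\tau}$. Let $P_t=Z_n+tR_n+(1-t)\bar R_n$. The equation
for $\chi_n$ gives
\[
 \frac{d}{dt}\bigl((G+P_t)\circ\phi_n^t\bigr)=\{P_t,\chi_n\}\circ\phi_n^t .
\]
Hence $H_{n+1}=H_n\circ\phi_n^1$ has the required form, with
\[
 Z_{n+1}=Z_n+\bar R_n,\qquad R_{n+1}=\int_0^1\{P_t,\chi_n\}\circ\phi_n^t\,dt .
\]
Since $[P_t]_{b_n}\le3K$, estimate \eqref{eq:bracket} yields
$[R_{n+1}]_{b_{n+1}}\le\beta_n/2$. This completes the induction.

We have $b_L=3/2$. The map $\Psi=\phi_{L-1}^{-1}\circ\cdots\circ\phi_0^{-1}$ moves
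points of $D_1$ by at most $\sum_n\tau\beta_n/(6K)\le\beta/(12K)$, so it takes
$D_1$ into $D_{5/4}$. It preserves the bracket, and $H=H_L\circ\Psi$. Take
$F=Z_L\circ\Psi$. Then
\[
 [F-Z]_1\le2\beta+[Z\circ\Psi-Z]_1\le2\beta+\frac{4K}3\cdot\frac\beta{12K}\le3\beta .
\]
Finally, $\{F,H\}=\{Z_L,R_L\}\circ\Psi$. By \eqref{eq:bracket}, this is bounded by
$48K\beta_L/(a\rho)\le\beta_L/T$.
\end{proof}

\subsection{Choice of the period}

\begin{proposition}[Confinement]\label{prop:confinement}
Fix $\Gamma>0$ and $0<\varkappa\le1/10$. There is $s_0>0$, depending only on
$\Gamma,\varkappa,a,r_1,T_0$ and the constants in \eqref{eq:Q}, with the following
property. Let
\[
 0<s\le s_0,\qquad 0<\eps\le s^{2+5\varkappa},\qquad
 M=\lceil(\log(1/s))^{2/3}\rceil,\qquad \nu\in\R^M .
\]
Let $(\theta,x)$ be a real $C^1$ solution of \eqref{eq:reduced} on $[0,t_*]$, with
$t_*\le T_0/\eps$ and $x(0)=0$. If
\[
 \|g_t\|_{\mathcal G}\le\Gamma,\qquad \|\dot g_t\|_{\mathcal G}\le\Gamma\eps,\qquad
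 |\eta(t)|_2\le\Gamma s^{5/4},
\]
then $|x(t)|_2\le s^{1+\varkappa}$ on $[0,t_*]$.
\end{proposition}

\begin{proof}
The symbols $O$ and $o$ refer to $s\to0$ and are uniform in $\eps$, $\nu$ and the
solution. Put $L=\lceil3\log(1/s)\rceil$, so that $2^{-L}\le s^2$.

Dirichlet's theorem states that, for $y\in\R^M$ and an integer $P\ge1$, some integer
$n\in[1,P^M]$ brings $ny$ within $1/P$ of $\Z^M$ in the maximum norm. Apply it with
$y=s^{-1-\varkappa}\nu/(2\pi)$ and $P=L^5$, and put
\[
 T=ns^{-1-\varkappa},\qquad \rho=\frac1{L^3T}.
\]
We obtain $\nu_*\in(2\pi/T)\Z^M$ with
$|\nu-\nu_*|_2\le2\pi\sqrt M\rho/L^2=o(\rho)$. Since $M\log L=o(\log(1/s))$, we
have $L^{5M+3}\le s^{-\varkappa}$ for small $s$. Therefore
\begin{equation}\label{eq:rho}
 s^{6/5}\le s^{1+2\varkappa}\le\rho\le s^{1+\varkappa},\qquad \eps=o(\rho^2).
\end{equation}

We apply Lemma~\ref{lem:averaging} with
\[
 Z(x)=(\nu-\nu_*)\cdot x-Q(x),\qquad R=\eps g(\theta),
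\]
where the parameter is the potential $g$ itself, ranging over the ball
$\|g\|_{\mathcal G}<2\Gamma$. We may take $\beta=2\Gamma\eps$ and, by \eqref{eq:Q},
a fixed multiple of $\rho^2$ for $K$. Then $\beta=o(K)$ and $L^2TK/\rho=O(1/L)$, so
the lemma applies and provides $F(\theta,x;g)$. For real $\theta$,
$|x|_2\le\rho/2$ and $\|g\|_{\mathcal G}\le\Gamma$, Cauchy's estimate gives
\[
 |F_x|_2=O(\rho),\qquad \|D_gF\|=\|D_g(F-Z)\|=O(\eps).
\]

Suppose that $|x|_2$ reaches $\rho/2$ for the first time at $t_1\le t_*$. Apart from
the force $\eps\eta$, equations \eqref{eq:reduced} are Hamilton's equations for
$H=\nu_*\cdot x+Z+R$ with $g=g_t$. Hence, on $[0,t_1]$,
\[
 \frac{d}{dt}F(\theta,x;g_t)=\{F,H\}+\eps F_x\cdot\eta+D_gF[\dot g_t]
 =O\bigl(\eps(s^3+\rho s^{5/4}+\eps)\bigr).
\]
Integrate, and use $Z(0)=0$, $F-Z=O(\eps)$ and \eqref{eq:rho}. This gives
\[
 Z(x(t_1))=O(s^3+\rho s^{5/4}+\eps)=o(\rho^2).
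\]
But \eqref{eq:Q} gives $-Z(x(t_1))\ge\mu\rho^2/4-o(\rho^2)$, a contradiction for
small $s$. Thus $|x|_2<\rho/2\le s^{1+\varkappa}$ throughout.
\end{proof}

\section{Weighted actions and spectral gaps}\label{sec:closure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta<1/4$, we can fix $0<\varkappa\le1/10$ with
$2+5\varkappa\le1/(2\delta)$. Put
\[
 s=r_0^2+\eps^{2\delta},\qquad M=\lceil(\log(1/s))^{2/3}\rceil .
\]
Every smallness condition below is a condition on $s$ alone, so it is met by
independent thresholds for $r_0$ and $\eps$. For small $s$ we have
$\eps\le s^{2+5\varkappa}$, $A\subset[1,M]$, $e^{-cM^2}\le s^2$ and $s^{5/6}\le W_*$.

\emph{The actions.}
The function $W(t)$ is continuous and $W(0)\le s<s^{5/6}$. Let $t_*\le T_0/\eps$ be
maximal such that $W\le s^{5/6}$ on $[0,t_*]$. On this interval the solution lies in
the tube, and Proposition~\ref{prop:reduction} applies with $|\eta|_2\le Cs^{5/4}$.
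Proposition~\ref{prop:confinement} gives $|x|_2\le s^{1+\varkappa}$, whence
\[
 |\Pi x|_*\le M^{2\sigma+1}s^{1+\varkappa}\le Cs .
\]
For $j>M$, equation \eqref{eq:reduced} says that $\dot x_j=\eps\eta_j$. By
\eqref{eq:reducedbounds},
\[
 |I(t)-I^0|_*\le|E(t)|_*+|\Pi x(t)|_*+\eps\int_0^t|\eta|_*\,dt'
 \le Cs+C\eps\int_0^tW\,dt' .
\]
Since $W\le r_0^2+2|I-I^0|_*$ and $\eps t\le T_0$, Gronwall's inequality gives
\begin{equation}\label{eq:closed}
 W(t)+|I(t)-I^0|_*\le Cs\qquad(0\le t\le t_*).
\end{equation}
For small $s$ the right-hand side is less than $s^{5/6}$. Hence $t_*=T_0/\eps$.

\emph{The gaps.}
Let $\widehat w(t)$ be the potential with coordinates $(\varphi(t),0,0)$. By (F1),
the sequence $\widehat\gamma=\gamma(\widehat w(t))$ does not depend on $t$ and
vanishes outside $A$. The map $\mathcal B^{-1}:h^\sigma\to H^N_0$ is analytic, hence
Lipschitz near the compact union of the reference tori. Thus
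$\|w(t)-\widehat w(t)\|_{L^\infty}\le CW(t)^{1/2}$. By the min--max principle, the
same bound holds for the difference of corresponding eigenvalues. Using this for
$j\in A$, and (F3) for $j\notin A$, we get
\[
 |\gamma(w(t))-\widehat\gamma|_2^2\le CW(t)+C\sum_{j\notin A}jI_j(t)\le Cs .
\]
Apply this at the times $t$ and $0$, and add \eqref{eq:closed} to obtain
\eqref{eq:main}.
\end{proof}

\appendix
\section{The Hessian on the positive action cone}\label{sec:hessian}

\begin{theorem}[Coercivity]\label{thm:coercive}
For each $I\in\ell^2_+$ there is $\mu_I>0$ such that
$D^2V(I)[u,u]\ge\mu_I|u|_2^2$ for all real $u\in\ell^2$.
\end{theorem}

We compute the Hessian for $I\in(0,\infty)^m$ and then let $m\to\infty$. Notation
introduced in this appendix is local to it.

\subsection{The quasimomentum and a diagonally dominant matrix}

In addition to (F1)--(F3), we use two standard facts about the Hill operator.
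Primes denote derivatives in $\lambda$.
\begin{enumerate}[label=(F\arabic*),start=4]
\item The eigenvalues $\lambda_0<\lambda_1\le\lambda_2<\cdots$ are continuous on
$H^{-1}_0$. Each point of $H^{-1}_0$ has a neighborhood and an index $n_0$ such
that, on this neighborhood, $G_n\subset[\pi^2n^2-n,\pi^2n^2+n]$ for $n\ge n_0$. See
\cite{KMT2005} and \cite[Section~2.1]{KM2018}.
\item Let $I\in(0,\infty)^m$ and $G_0=(-\infty,\lambda_0]$. The quasimomentum
$\kappa(\lambda)$ is holomorphic on $\mathcal U=\C\setminus\bigcup_{n=0}^mG_n$ and
real on $\mathcal U\cap\R$. On $G_n$ its boundary values are
$\kappa(\lambda\pm i0)=\pi n\pm iv(\lambda)$, where $v$ is positive in the interior
and zero at the endpoints. There are interior points $c_n\in G_n$ such that
\begin{equation}\label{eq:kappa}
 \kappa'=\frac1{2\sqrt{\lambda-\lambda_0}}\prod_{n=1}^m
 \frac{\lambda-c_n}{\sqrt{(\lambda-\lambda_{2n-1})(\lambda-\lambda_{2n})}},
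 \qquad I_n=\frac2\pi\int_{G_n}v\,d\lambda\quad(n\ge1).
\end{equation}
The function $\kappa/\sqrt\lambda$ is holomorphic at infinity, where
\begin{equation}\label{eq:infinity}
 \kappa=\lambda^{1/2}-\tfrac14\Bigl(\sum_n2\pi nI_n\Bigr)\lambda^{-3/2}
        -\tfrac1{16}h(I)\,\lambda^{-5/2}+O(|\lambda|^{-7/2}).
\end{equation}
See \cite[Section~2]{KK2016}, where the variable is $\sqrt{\lambda-\lambda_0}$. The
formula for $\kappa'$ follows from $2\cos\kappa=\Delta$, with $\Delta$ the Hill
discriminant, and the product expansions of $\Delta'$ and $\Delta^2-4$
\cite[Section~2]{KMMT2016}.
\end{enumerate}

The edges $\lambda_0,\dots,\lambda_{2m}$ are simple zeros of $\Delta^2-4$, the $c_n$
are simple zeros of $\Delta'$, and $\Delta$ is analytic in the potential. By (F1),
these points depend analytically on $I\in(0,\infty)^m$. So does $\kappa$, by
\eqref{eq:kappa}, and \eqref{eq:infinity} may be differentiated in $I$. Define
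\[
 \mathsf M_{nk}=\frac2\pi\int_{G_n}\frac{v'(\lambda)}{c_k-\lambda}\,d\lambda
 \qquad(0\le n\le m,\ 1\le k\le m),
\]
and let $\mathsf M$ be the square matrix formed by the rows $n\ge1$.

\begin{lemma}[Diagonal dominance]\label{lem:matrix}
The matrix $\mathsf M$ is invertible, and $\varrho=\mathsf M^{-1}I$ satisfies
$\varrho_k\ge I_k/\mathsf M_{kk}>0$ for all $k$.
\end{lemma}

\begin{proof}
For $n\ne k$, including $n=0$, integration by parts gives
\begin{equation}\label{eq:offdiag}
 \mathsf M_{nk}=-\frac2\pi\int_{G_n}\frac{v(\lambda)}{(\lambda-c_k)^2}\,d\lambda<0 .
\end{equation}
The function $\kappa'/(c_k-\lambda)$ is holomorphic in the upper half-plane and is
$O(|\lambda|^{-3/2})$ at infinity. Its boundary singularities are integrable, by
\eqref{eq:kappa}. Hence its integral over $\R+i0$ vanishes. The imaginary part of
this identity is $\sum_{n=0}^m\mathsf M_{nk}=0$. Since $\mathsf M_{0k}<0$, we get
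$\mathsf M_{kk}>\sum_{n\ne0,k}|\mathsf M_{nk}|$.

Thus $\mathsf M=(1-\mathsf P)\mathsf D$, where $\mathsf D$ is the diagonal of
$\mathsf M$, and $\mathsf P$ has nonnegative entries and column sums less than $1$.
It follows that $\mathsf M^{-1}=\mathsf D^{-1}(1+\mathsf P+\mathsf P^2+\cdots)$,
which is at least $\mathsf D^{-1}$ entry by entry.
\end{proof}

\subsection{The Hessian as a sum of squares}

\begin{proposition}[Hessian formula]\label{prop:hessian}
For $I\in(0,\infty)^m$ and $u\in\R^m$,
\begin{equation}\label{eq:hessian}
 D^2V(I)[u,u]=48\sum_{k=1}^m\varrho_k\,v''(c_k)^2\,y_k^2,\qquad y=\mathsf M^{-1}u .
\end{equation}
\end{proposition}

\begin{proof}
Dots denote derivatives along the line $I+tu$ at $t=0$, with $\lambda$ fixed. Call a
function \emph{odd} across $G_n$ if its two boundary values there are opposite. The
functions $\kappa',\dot\kappa,\ddot\kappa$ are odd across every $G_n$. A product or
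quotient of two odd functions continues meromorphically across the interior of
$G_n$. Near an edge $e$ of $G_n$ we have $\kappa-\pi n=b\sqrt{\lambda-e}$, where $b$
is analytic in $(t,\lambda)$ and nonzero. Therefore
\begin{equation}\label{eq:edge}
 \dot\kappa=-\frac{b(e)\,\dot e}{2(\lambda-e)^{1/2}}+O(|\lambda-e|^{1/2}),\qquad
 \ddot\kappa=-\frac{b(e)\,\dot e^2}{4(\lambda-e)^{3/2}}+O(|\lambda-e|^{-1/2}).
\end{equation}
For $n\ge1$, let $\Gamma_n$ be a fixed small counterclockwise loop around $G_n$. Then
$I_n=\frac i\pi\oint_{\Gamma_n}\kappa\,d\lambda$, and so
\begin{equation}\label{eq:periods}
 u_n=\frac i\pi\oint_{\Gamma_n}\dot\kappa\,d\lambda,\qquad
 \oint_{\Gamma_n}\ddot\kappa\,d\lambda=0 .
\end{equation}

\emph{First variation.}
The quotient $\dot\kappa/\kappa'$ is single-valued, bounded near the edges, and
$O(1/\lambda)$ at infinity. Its only possible poles are simple ones at the $c_k$.
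Hence
\begin{equation}\label{eq:loewner}
 \dot\kappa=\kappa'\sum_{k=1}^m\frac{y_k}{c_k-\lambda}
\end{equation}
for some $y\in\C^m$. Shrinking $\Gamma_n$ onto $G_n$ in \eqref{eq:periods} gives
$u=\mathsf My$. The function $\dot\kappa^2$ is rational, with poles only at the
edges, and \eqref{eq:loewner} gives $\dot\kappa^2(c_k)=-v''(c_k)^2y_k^2$.

\emph{The quasienergy.}
Put
\[
 \psi(\lambda)=\lambda+\sum_{k=1}^m\frac{\varrho_k}{c_k-\lambda},\qquad
 \Omega(\lambda)=\int_{\lambda_0}^\lambda\psi\kappa'\,d\lambda .
\]
For $n\ge1$,
\[
 \frac i\pi\oint_{\Gamma_n}\psi\kappa'\,d\lambda
 =\frac2\pi\int_{G_n}\psi v'\,d\lambda=-I_n+(\mathsf M\varrho)_n=0,
\]
so $\Omega$ is single-valued on $\mathcal U$. Its derivative is odd across each
$G_n$ and has no pole at the $c_k$. Hence there are constants $\Omega_n$, with
$\Omega_0=0$, such that $\Omega-\Omega_n$ is odd across $G_n$. At an edge $e$ of
$G_n$,
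\[
 \Omega-\Omega_n=\psi(e)\,b(e)\sqrt{\lambda-e}+O(|\lambda-e|^{3/2}).
\]
Thus $(\Omega-\Omega_n)\ddot\kappa$ is meromorphic near $G_n$, with poles only at
the edges. By \eqref{eq:edge},
\begin{equation}\label{eq:residue}
 \Res_e\bigl((\Omega-\Omega_n)\ddot\kappa\bigr)
 =-\tfrac14\psi(e)\,b(e)^2\dot e^2=-\Res_e(\psi\dot\kappa^2).
\end{equation}

\emph{Second variation.}
At infinity, $\Omega=\frac13\lambda^{3/2}+O(|\lambda|^{1/2})$. Terms linear in $I$
have zero second derivative, so \eqref{eq:h} and \eqref{eq:infinity} give
$\ddot\kappa=\frac1{16}\ddot V\lambda^{-5/2}+O(|\lambda|^{-7/2})$. The integral of
$\Omega\ddot\kappa/(2\pi i)$ over a large circle is therefore $\ddot V/48$. Deform
this circle into the loops $\Gamma_n$ and a small circle about $\lambda_0$. By
\eqref{eq:periods}, we may replace $\Omega$ by $\Omega-\Omega_n$ on $\Gamma_n$. Now
\eqref{eq:residue} gives
\[
 \frac{\ddot V}{48}=-\sum_e\Res_e(\psi\dot\kappa^2)
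 =\sum_{k=1}^m\Res_{c_k}(\psi\dot\kappa^2)
 =\sum_{k=1}^m\varrho_kv''(c_k)^2y_k^2 .
\]
The middle equality holds because $\psi\dot\kappa^2$ is rational and
$O(\lambda^{-2})$ at infinity.
\end{proof}

\subsection{Bounds independent of the number of gaps}

\begin{proof}[Proof of Theorem~\ref{thm:coercive}]
Denote the given point of $\ell^2_+$ by $\bar I$. Define $I=I^{(m)}\in(0,\infty)^m$
by $I_n=\bar I_n+1/m$ for $n\le m$. Then $I^{(m)}\to\bar I$ in $\ell^2$, and
\[
 \sum_n\frac1n\Bigl|\sqrt{I_n^{(m)}}-\sqrt{\bar I_n}\Bigr|^2
 \le\sum_n\frac{|I_n^{(m)}-\bar I_n|}n\longrightarrow0 .
\]
By (F1), the potentials with Birkhoff coordinates $(\sqrt{2I_n},0)_{n\ge1}$ converge
in $H^{-1}_0$. In what follows $m$ is large, $1\le n,k\le m$, and all constants
depend only on $\bar I$. By (F4) and (F3), for $\lambda\in G_k$ and $n\ne k$,
\begin{equation}\label{eq:separation}
 ck^2\le\lambda-\lambda_0\le Ck^2,\qquad
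 \operatorname{dist}(\lambda,G_n)\ge c|n^2-k^2|,\qquad
 \sum_n\frac{\gamma_n^2}{n^2}\le C .
\end{equation}

On $G_k$, formula \eqref{eq:kappa} reads
\[
 v'(\lambda)=\frac{(c_k-\lambda)\,a_k(\lambda)}
                  {\sqrt{(\lambda-\lambda_{2k-1})(\lambda_{2k}-\lambda)}},
\]
where $a_k$ is $1/(2\sqrt{\lambda-\lambda_0})$ times the moduli of the factors with
$n\ne k$. The numerator and the denominator of the $n$-th factor both have modulus in
$[d,d+\gamma_n]$, where $d=\operatorname{dist}(\lambda,G_n)$. The logarithm of the
product of these moduli is therefore bounded in absolute value by
\[
 C\sum_{n\ne k}\frac{\gamma_n}{n\,|n-k|}\le C,
\]
by \eqref{eq:separation} and Cauchy--Schwarz. Hence $c/k\le a_k\le C/k$ on $G_k$.

The weight $((\lambda-\lambda_{2k-1})(\lambda_{2k}-\lambda))^{-1/2}$ is at least
$2/\gamma_k$ on $G_k$. It has integral $\pi$, and its second moment about any point
is at least $\pi\gamma_k^2/8$. Consequently
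\[
 |v''(c_k)|\ge\frac c{k\gamma_k},\qquad \mathsf M_{kk}\le\frac Ck,\qquad
 I_k=\frac2\pi\int_{G_k}(c_k-\lambda)v'\,d\lambda\ge\frac{c\gamma_k^2}k .
\]
Lemma~\ref{lem:matrix} now gives $\varrho_k\ge c\gamma_k^2$, and
Proposition~\ref{prop:hessian} yields
\[
 D^2V(I)[u,u]\ge c\,\Sigma^2,\qquad \Sigma^2=\sum_{k=1}^m\frac{y_k^2}{k^2},\qquad
 u=\mathsf My .
\]
For $n\ne k$, \eqref{eq:offdiag} and \eqref{eq:separation} give
$|\mathsf M_{nk}|\le CI_n(n^2-k^2)^{-2}\le CI_n/k^2$. By Cauchy--Schwarz,
\[
 |u_n|\le C\frac{|y_n|}n+CI_n\sum_k\frac{|y_k|}{k^2}\le C\frac{|y_n|}n+CI_n\Sigma ,
\]
and so $|u|_2\le C\Sigma$. We have shown that $D^2V(I^{(m)})[u,u]\ge c|u|_2^2$ for
all $u\in\R^m$, with $c$ independent of $m$.

Fix a finitely supported $u$ and let $m\to\infty$. By (F2), the inequality passes to
$\bar I$. It then extends to all real $u\in\ell^2$ by density.
\end{proof}

\begingroup
\small
\setlength{\bibsep}{1pt}
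\endgroup
\end{document}
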